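\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=cyan]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}

\title{A Baire category proof of the dichotomy for Polish modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Frisch and Shinko showed that over a proper normed division ring $R$,
    the space $\ell^1(R)$ embeds into every Polish vector space
    of uncountable dimension,
    and they proved an analogue for countable left-Noetherian rings.
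    We deduce both theorems from one short lemma,
    which says that a generic sequence of vectors defines the embedding.
    The argument also treats quotients by $F_\sigma$ submodules,
    apart from one case in which we show that the original statement is false.
\end{abstract}

\maketitle

\section{Introduction}

Many dichotomies in descriptive set theory say that an object
is either countable in a suitable sense
or contains a copy of a fixed uncountable one.
The copy is usually built by a recursion
that keeps track of ever smaller errors.
Sometimes, however, the candidate copies form a Polish space
in which almost every point works,
and then nothing has to be built.
A familiar example is the proof of Mycielski's theorem
by means of a generic compact set
(see \cite[19.1]{Kec95}).
In this paper we give a proof of this kind
for the dichotomy theorems of Frisch and Shinko \cite{FS23}.

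We use their terminology.
Rings are unital and modules are left modules.
A \textbf{norm} on an abelian group is a function $\norm{\cdot}$
for which $\norm{x-y}$ is a metric.
A \textbf{proper normed ring} is a ring $R$ with a norm $|\cdot|$
whose closed balls are compact and which satisfies $|ab|\le|a||b|$.
A \textbf{Polish $R$-module} is a topological $R$-module
that is separable and completely metrizable.
The basic example is
\[
    \ell^1(R)=\Bigl\{r\in R^\N : \norm{r}:=\sum_k\frac{|r_k|}{k!}<\infty\Bigr\}.
\]
We write $M'\sqsubseteq^R M$
when some continuous linear map $M'\to M$ is injective.
The main results of \cite{FS23} are the following three theorems.

\begin{thm}[Frisch--Shinko]\label{division}
    For a Polish vector space $M$ over a proper normed division ring $R$,
    exactly one of these alternatives holds:
    \begin{enumerate}[label=(\arabic*)]
        \item $M$ has countable dimension.
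        \item $\ell^1(R)\sqsubseteq^R M$.
    \end{enumerate}
\end{thm}

\begin{thm}[Frisch--Shinko]\label{discrete}
    For a Polish module $M$ over a left-Noetherian discrete proper normed ring $R$,
    exactly one of these alternatives holds:
    \begin{enumerate}[label=(\arabic*)]
        \item $M$ is countable.
        \item $\ell^1(R/I)\sqsubseteq^R M$ for some two-sided ideal $I\ne R$.
    \end{enumerate}
\end{thm}

\begin{thm}[Frisch--Shinko]\label{abelian}
    Every uncountable abelian Polish group $A$ satisfies
    $\ell^1(\Z)\sqsubseteq^\Z A$,
    or $(\Z/p\Z)^\N\sqsubseteq^\Z A$ for some prime $p$.
\end{thm}

The only earlier proof we know is the original one.
It uses one recursion for Theorem~\ref{division}
and another for Theorem~\ref{discrete}.
Each produces independent vectors $m_k$ together with radii $\varepsilon_k$,
arranged so that the tail of a series $\sum_k r_km_k$
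cannot cancel its initial part.
We also embed by such a series,
but we take $(m_k)_k$ to be a generic point of a product of neighborhoods of $0$.
By compactness, the bad sequences form a countable union of closed sets.
That these sets have empty interior
can be checked on \emph{finitely supported} sequences,
by moving a single vector.
Thus there is no recursion and no comparison of tails with partial sums,
and one argument (Lemma~\ref{generic}) serves both theorems.
It needs only compactness and the Baire category theorem,
and uses neither analytic sets nor Pettis's lemma.

From \cite{FS23} we keep the series,
the use of compact sets of coefficients,
and the choice of the ideal $I$ in Theorem~\ref{discrete},
along with the observation that scalars outside $I$ give meager conditions.
Over the reals, sequences with no bounded infinite linear relation
were studied earlier under the name of $m$-independence;
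see \cite{LL82}, and \cite{BK99} for related work on $F_\sigma$ subspaces.
For later work on the order $\sqsubseteq^R$, see \cite{HS22}.

Frisch and Shinko also state their dichotomies for quotients $M/N$,
where $N$ is an $F_\sigma$ submodule,
and we work in this setting.
Over division rings we recover \cite[Theorem 5.1]{FS23} in full
(Theorem~\ref{divisionQuotient}).
If the division ring is countable,
the same lemma allows any $N$ with the Baire property
(Corollary~\ref{baireProperty}).
Over left-Noetherian rings,
the quotient statement \cite[Theorem 5.3]{FS23}
is false in its stated generality (Proposition~\ref{counterexample}).
We prove it when $N$ is closed or $R$ is also right-Noetherian
(Theorem~\ref{discreteQuotient}).
This covers Theorem~\ref{discrete},
as well as all $F_\sigma$ submodules over commutative Noetherian rings.

\section{Polish modules}\label{modules}

The topology of an abelian Polish group is induced by a complete norm
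\cite[1.1.1, 1.2.2]{BK96},
and we fix such a norm on each Polish module.
A subgroup with nonempty interior is open.
It is then also closed, and it has countable index by separability.
In particular, an $F_\sigma$ subgroup that is not open is meager.

For Polish $R$-modules $M'$ and $M$ with submodules $N'$ and $N$,
the notation $M'/N'\sqsubseteq^R M/N$ means that
$T^{-1}(N)=N'$ for some continuous linear map $T\colon M'\to M$.
Equivalently, $T$ induces an injection of $M'/N'$ into $M/N$.

\section{Proper normed rings}\label{rings}

A discrete proper normed ring has finite balls, so it is countable.

Let $I\ne R$ be a closed two-sided ideal of a proper normed ring $R$.
Put $\ell^1(I)=\ell^1(R)\cap I^\N$,
and give $R/I$ the norm $|a+I|=\dist(a,I)$.
This distance is attained,
so every element of $\ell^1(R/I)$ lifts to an element of $\ell^1(R)$
of the same norm.
Hence a continuous linear map on $\ell^1(R)$ with kernel $\ell^1(I)$
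induces a continuous linear injection on $\ell^1(R/I)$.

The indicator functions of subsets of $\N$ belong to $\ell^1(R)$
and are distinct modulo $\ell^1(I)$,
so $\ell^1(R)/\ell^1(I)\cong\ell^1(R/I)$ is uncountable.
If $R$ is a division ring, then $\ell^1(R)$ has uncountable dimension,
because the indicator functions of an almost disjoint family of infinite sets
are linearly independent.
So in each of our dichotomies the two alternatives are incompatible,
and we need only prove (2) when (1) fails.

\section{Special cases}

Section~\ref{proofs} does not depend on this section.

\subsection{Abelian groups}

Theorem~\ref{abelian} follows from Theorem~\ref{discrete} with $R=\Z$.
Indeed, if $I\ne0$, then $I=n\Z$ with $n\ge2$,
and $\ell^1(\Z/n\Z)=(\Z/n\Z)^\N$ contains a copy of $(\Z/p\Z)^\N$
for each prime $p$ dividing $n$.

\subsection{Skew polynomial rings}

The proof of \cite[Theorem 5.3]{FS23} infers from $IM\subseteq N$
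that $\sum_k r_km_k\in N$ for all $r\in\ell^1(I)$.
This is valid when $N$ is closed.
In general it is not, and the statement itself fails
over a standard example of a ring that is Noetherian on only one side.

\begin{prop}\label{counterexample}
    There are a left-Noetherian discrete proper normed ring $R$,
    a Polish $R$-module $M$ and an $F_\sigma$ submodule $N$
    such that $M/N$ is uncountable,
    but $\ell^1(R)/\ell^1(I)\not\sqsubseteq^R M/N$
    for every two-sided ideal $I\ne R$.
\end{prop}

\begin{proof}
    Let $K=\Q(t_0,t_1,\dots)$,
    let $\sigma\colon K\to K$ be the embedding $t_i\mapsto t_{i+1}$,
    and let $L=\sigma(K)$.
    Then $t=t_0$ is transcendental over $L$.
    Let $R$ be the ring of polynomials $\sum_i c_iz^i$ over $K$,
    with the rule $zc=\sigma(c)z$.
    By division with remainder,
    each nonzero left ideal is generated by a monic element of least degree,
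    so $R$ is left-Noetherian.
    Like every countable ring,
    $R$ has an integer-valued proper norm \cite[Section 3]{FS23}.

    Let $M\cong K^\N$ be the $R$-module of power series $\sum_i c_iz^i$,
    with the product of the discrete topologies.
    Let $N$ be the union of the sets $E^\N$,
    where $E$ ranges over the countably many
    finite-dimensional $L$-subspaces of $K$.
    Then $N$ is a $K$-subspace containing $zM$, hence a submodule.
    Each $E^\N$ is closed and nowhere dense,
    so $N$ is $F_\sigma$ and $M/N$ is uncountable.

    Suppose that $T\colon\ell^1(R)\to M$ is continuous and linear,
    with $T^{-1}(N)=\ell^1(I)$ and $I\ne R$.
    Let $e_k$ be the $k$th unit vector and put $m_k=T(e_k)$.
    Since $zm_0\in N$, we have $z\in I$.
    Since $e_k\notin\ell^1(I)$ and $e_k\to0$,
    the series $m_k$ are nonzero and their orders of vanishing tend to infinity.
    Choose $k_0<k_1<\cdots$ such that
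    the orders $d_j$ of $m_{k_j}$ strictly increase
    and $|t^jz|/k_j!\le2^{-j}$.
    Then $r=\sum_j t^jze_{k_j}$ lies in $\ell^1(I)$.
    But in $T(r)=\sum_j t^jzm_{k_j}$,
    the coefficient of $z^{d_j+1}$ is a polynomial in $t$ over $L$
    of degree exactly $j$.
    These coefficients are linearly independent over $L$,
    so $T(r)\notin N$, a contradiction.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

\begin{lem}\label{generic}
    Let $R$ be a proper normed ring with a closed two-sided ideal $I$,
    and let $N$ be an $F_\sigma$ subset of a Polish $R$-module $M$.
    Assume that for each finitely generated submodule $P\subseteq M$,
    \begin{equation}\tag{$*$}\label{dense}
        \{x\in M : ax\notin N+P\text{ for all }a\in R\setminus I\}
        \quad\text{is dense in }M.
    \end{equation}
    Then, given neighborhoods $U_k$ of $0$ in $M$,
    there are $m_k\in U_k$ such that $T(r)=\sum_k r_km_k$
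    defines a continuous linear map $T\colon\ell^1(R)\to M$
    with $T^{-1}(N)\subseteq\ell^1(I)$.
\end{lem}

\begin{proof}
    Since balls in $R$ are compact,
    there are open neighborhoods $W_k\subseteq U_k$ of $0$
    such that $\norm{ax}\le2^{-k}$ whenever $x\in W_k$ and $|a|\le k\cdot k!$.
    With the product topologies,
    \[
        X=\prod_k W_k\ \text{ is Polish,}\qquad\text{and}\qquad
        K_n=\prod_k\{a\in R:|a|\le n\cdot k!\}\ \text{ is compact.}
    \]
    For $(m,r)\in X\times K_n$ and $k\ge n$ we have $\norm{r_km_k}\le2^{-k}$.
    So $T_m(r)=\sum_k r_km_k$ converges uniformly,
    and is jointly continuous, on $X\times K_n$.
    The ball of radius $n$ in $\ell^1(R)$ is continuously included in $K_n$,
    so every $T_m$ is a continuous linear map $\ell^1(R)\to M$.

    Write $N$ as an increasing union of closed sets $F_n$,
    and for $n\ge1$ and $l\ge0$ put
    \[
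        Z_{n,l}=\{m\in X : T_m(r)\in F_n
        \text{ for some }r\in K_n\text{ with }\dist(r_l,I)\ge1/n\}.
    \]
    This set is closed,
    being the projection of a closed subset of $X\times K_n$
    along the compact factor.
    It also has empty interior.
    Indeed, any nonempty open subset of $X$ contains a finitely supported $m$.
    Put $P=\sum_{k\ne l}Rm_k$.
    By \eqref{dense}, we can move $m_l$, keeping $m$ in the open set,
    so that $am_l\notin N+P$ for all $a\notin I$.
    Then $T_m(r)\in r_lm_l+P$ lies outside $N$ whenever $r_l\notin I$,
    so $m\notin Z_{n,l}$.

    By the Baire category theorem, some $m\in X$ belongs to no $Z_{n,l}$.
    Take $T=T_m$.
    An $r\in\ell^1(R)$ with $T(r)\in N$ and $r_l\notin I$
    would witness $m\in Z_{n,l}$ for all large $n$,
    so $T^{-1}(N)\subseteq\ell^1(I)$.
\end{proof}

Theorem~\ref{division} is the case $N=0$ of the next result.

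\begin{thm}\label{divisionQuotient}
    For an $F_\sigma$ subspace $N$ of a Polish vector space $M$
    over a proper normed division ring $R$,
    exactly one of these alternatives holds:
    \begin{enumerate}[label=(\arabic*)]
        \item $M/N$ has countable dimension.
        \item $\ell^1(R)\sqsubseteq^R M/N$.
    \end{enumerate}
\end{thm}

\begin{proof}
    Suppose that (1) fails.
    For finite-dimensional $P$, the subspace $N+P$ has uncountable index,
    so its complement is dense.
    That complement is the set in \eqref{dense} for $I=0$,
    and Lemma~\ref{generic} gives (2).
\end{proof}

Frisch and Shinko ask whether the $F_\sigma$ hypothesis can be weakened.
As the lemma does not require $N$ to be a submodule,
it answers this for countable division rings.

\begin{cor}\label{baireProperty}
    If $R$ is countable,
    then Theorem~\ref{divisionQuotient} holds
    for every subspace $N$ with the Baire property.
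\end{cor}

\begin{proof}
    By Pettis's lemma, a subgroup with the Baire property is open or meager
    \cite[9.11]{Kec95}.
    So if (1) fails, then $N$ lies in a meager $F_\sigma$ set $N'$.
    For finite-dimensional $P$,
    the set $\bigcup_{a\ne0}\bigcup_{p\in P}a^{-1}(N'+p)$ is meager,
    so Lemma~\ref{generic} applies to $N'$ with $I=0$.
\end{proof}

By Section~\ref{rings},
Theorem~\ref{discrete} is the case $N=0$ of our last theorem.

\begin{thm}\label{discreteQuotient}
    Let $N$ be an $F_\sigma$ submodule of a Polish module $M$
    over a left-Noetherian discrete proper normed ring $R$.
    If $N$ is closed, or if $R$ is also right-Noetherian,
    then exactly one of these alternatives holds:
    \begin{enumerate}[label=(\arabic*)]
        \item $M/N$ is countable.
        \item $\ell^1(R)/\ell^1(I)\sqsubseteq^R M/N$
            for some two-sided ideal $I\ne R$.
    \end{enumerate}
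\end{thm}

\begin{proof}
    Suppose that (1) fails.
    Consider the $F_\sigma$ subgroups $N_a=\{x\in M:ax\in N\}$,
    and put
    \[
        I=\{a\in R : N_a\text{ is open}\}.
    \]
    This is a two-sided ideal, since
    $N_{a+b}\supseteq N_a\cap N_b$,
    $N_{ba}\supseteq N_a$
    and $N_{ab}=\{x:bx\in N_a\}$.
    It omits $1$, since $N$ has uncountable index.
    For $a\notin I$ and $p\in M$,
    the set $\{x:ax\in N+p\}$ is empty or a coset of the meager subgroup $N_a$.
    As $R$ and its finitely generated modules are countable,
    \eqref{dense} follows.

    The submodule $U=\{x:Ix\subseteq N\}$ is open,
    because it is the intersection of the $N_a$
    over a finite set generating $I$ as a left ideal.
    Apply Lemma~\ref{generic} with $U_k=U$.
    For $r\in\ell^1(I)$, every term $r_km_k$ of $T(r)$ lies in $N$.
    If $N$ is closed, then $T(r)\in N$,
    so $T^{-1}(N)=\ell^1(I)$, which is (2).

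    If instead $R$ is right-Noetherian,
    write $I=a_1R+\dots+a_dR$,
    and fix an expression $a=\sum_j a_js_j(a)$ for each $a\in I$.
    Apply the lemma with $U_k\subseteq U$ so small that
    $\norm{s_j(a)x}\le2^{-k}$ for all $x\in U_k$, all $j$,
    and the finitely many $a\in I$ with $|a|\le k\cdot k!$.
    For $r\in\ell^1(I)$,
    each series $y_j=\sum_k s_j(r_k)m_k$ then converges
    in the closed submodule $U$.
    Hence $T(r)=\sum_j a_jy_j\in N$,
    and again $T^{-1}(N)=\ell^1(I)$.
\end{proof}

If $N$ is not closed and $R$ is not right-Noetherian,
the map $T$ above still takes values in $U$, so
\[
    I\cdot\ell^1(R)\subseteq T^{-1}(N)\subseteq\ell^1(I).
\]
By Proposition~\ref{counterexample},
the second inclusion cannot always be made an equality.
Alternative (2) has a purely algebraic consequence,
also recorded in \cite[Theorem 5.3]{FS23},
which we have not decided in this remaining case.

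\begin{prob}
    Let $R$ be a left-Noetherian discrete proper normed ring,
    and let $N$ be an $F_\sigma$ submodule of uncountable index
    in a Polish $R$-module $M$.
    Must $M/N$ contain an abstract copy of $\ell^1(R/I)$
    for some two-sided ideal $I\ne R$?
\end{prob}

\end{document}
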